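# Kissing numbers and jamming without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn, Jiao, Kumar and Torquato proved lower bounds for the kissing numbers in 25 through 31 dimensions, using 480 Leech lattice vectors found by a computer. We replace the search with a formula over the field with sixteen elements. It produces twelve disjoint sets of this size, and three short cases verify it. We recover all seven bounds and slightly improve five of them. As a supplement, we prove by hand that their kissing configurations in five through seven dimensions are jammed, and we shorten their proof for the Barnes–Wall lattice.

## 1 Introduction

A *kissing configuration* is a set of points on a sphere about the origin whose angular separations are at least $\pi/3$. The *kissing number* $\tau_n$ is the size of the largest one in $\mathbb R^n$. In twenty-four dimensions it is attained by the set $\mathcal C$ of the $196560$ minimal vectors of the Leech lattice. These have norm (that is, squared length) $4$, and distinct ones have inner product at most $2$.

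Call a subset of $\mathcal C$ *separated* if its distinct elements have inner product at most $1$. In their study of rigidity, Cohn, Jiao, Kumar and Torquato [CJKT, Theorem 7.5] showed that disjoint separated sets can be lifted out of $\mathbb R^{24}$ to enlarge the configuration. They deduced the bounds in the middle column of Table 1, and these bounds are our main subject.

**Theorem 1.1.** *For $25\le n\le31$, the kissing number $\tau_n$ is at least the number in the last column of Table 1.*

| $n$ | Bound in [CJKT] | Bound proved here |
|---|---|---|
| 25 | 197040 | 197040 |
| 26 | 198480 | 198480 |
| 27 | 199912 | 199920 |
| 28 | 204188 | 204240 |
| 29 | 207930 | 208017 |
| 30 | 219008 | 219108 |
| 31 | 230872 | 230897 |

*Table 1: Lower bounds for kissing numbers.*

Lifting is easy, and the difficulty lies in finding a large separated set. The conceptual construction in [CJKT] has $288$ points, while the table needs a set of $480$ that is supplied as a data file. Kallal, Kan and Wang [KKW] reached $488$ by simulated annealing, and Ma et al. [M] reached $496$ by reinforcement learning. The bounds have since grown further (see Takhanov and Yun [TY] and Yang et al. [Y]), again with computer certificates, and we claim no new records. In dimension $25$ alone, the basic $552$-vector block of a different lifting due to Kravatskiy [K] can also be checked by hand (see [Y, Section 3]). We know of no earlier proof of all seven bounds that avoids computed data.

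Our separated sets consist of three pieces, each made of five mutually unbiased bases in a sixteen-dimensional subspace. Such bases go back to Cameron and Seidel. Abdukhalikov, Bannai and Suda [ABS] relate them to the Barnes–Wall lattices, and the $288$-point set in [CJKT] consists of nine of them. The closest earlier work is that of Ma et al. [M, Section F.7.1], who describe their computer-found set using three sixteen-dimensional subspaces and a quadric over $\mathbb F_2$. Our contribution is a formula that makes the three pieces compatible.

We give the formula in Section 2 and finish the proof in Section 3. The lifting and averaging arguments there are those of [CJKT], and we prove them in full. Section 4, which is independent of Theorem 1.1, treats the jamming results of [CJKT] in dimensions $4$ through $8$ and $16$. We do not revisit their results on dimensions $9$ through $12$.

## 2 Separated sets in the Leech lattice

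We use the Turyn construction (see Lepowsky and Meurman [LM], or Nebe [N, Section 2.2]). Let $\Gamma$ be an $E_8$ lattice, with the quadratic form $|x|^2/2 \bmod 2$ on $\Gamma/2\Gamma$. Let $M$ and $N$ be the preimages of two complementary four-dimensional subspaces on which this form vanishes. Then $M/\sqrt2$ is again an $E_8$ lattice, and
$$
\Lambda=\tfrac1{\sqrt2}\{(a+y,\,b+y,\,c+y) : a,b,c\in M,\ y\in N,\ a+b+c\in2\Gamma\}
$$
is the Leech lattice.

Set $E=M/\sqrt2$ and $P=\sqrt2\,\Gamma$, so that $2E\subset P\subset E$. The *roots* are the $240$ vectors of norm $2$ in $E$. Taking $y=c=0$ gives all we need from the construction:

$(*)$ If $u$ and $v$ are roots with $u\equiv v \pmod P$, then $(u,v,0)$ and its cyclic shifts lie in $\mathcal C$.

The form $q(\bar u)=|u|^2/2\bmod 2$ on $E/2E$ is nondegenerate, and it vanishes on the four-dimensional subspace $P/2E$. By Witt's theorem, we can identify $E/2E$ with $\mathbb F_{16}\times\mathbb F_{16}$ so that
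$$
q(f,w)=\operatorname{Tr}(fw)\qquad\text{and}\qquad P/2E=\{(f,w):f=0\},
$$
where $\operatorname{Tr}$ is the trace to $\mathbb F_2$. If $\bar u=(f,w)$ and $\bar u'=(f',w')$, then
$$
\langle u,u'\rangle\equiv\operatorname{Tr}(fw'+f'w)\pmod 2. \tag{2.1}
$$

Roots $u$ and $u'$ with $u'\ne\pm u$ have inner product $0$ or $\pm1$. They are incongruent modulo $2E$, because $|u-u'|^2\le 6$. Since there are $15\cdot8=120$ classes with $q=1$, each of these classes contains exactly one pair of roots $\pm u$.

Let $c$ be one of the four solutions of $c+c^4=1$ in $\mathbb F_{16}$. For $\eta\in\mathbb F_4$ we have $c\eta+(c\eta)^4=\eta$, and so $\operatorname{Tr}(c\eta)=\eta+\eta^2$. Thus
$$
\operatorname{Tr}(c)=0,\qquad\text{and}\qquad \operatorname{Tr}(c\eta)=1\ \text{ if }\ \eta^2+\eta+1=0. \tag{2.2}
$$

Fix a generator $\gamma$ of $\mathbb F_{16}^\times$, and let $\sigma$ cyclically shift the three blocks of $\mathbb R^8\times\mathbb R^8\times\mathbb R^8$. For $j\in\mathbb Z/3\mathbb Z$, define
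$$
S(c,j)=\big\{\sigma^{j+k}(u,v,0)\ :\ u,v\text{ roots},\ \ \bar u=(f,w),\ \ \bar v=(f,\,w+c/f),\ \ f=\gamma^k\big\}.
$$
Note that $k$ is defined modulo $15$, and hence modulo $3$.

**Proposition 2.1.** *The twelve sets $S(c,j)$ are disjoint separated subsets of $\mathcal C$, each of size $480$.*

*Proof.* They lie in $\mathcal C$ by $(*)$. Every root $u$ has $\operatorname{Tr}(fw)=1$, so $f\ne0$. Moreover, $q(f,w+c/f)=1+\operatorname{Tr}(c)=1$, so there are exactly two choices of $v$. Thus $|S(c,j)|=480$.

The position of the zero block in a vector of $S(c,j)$ determines $j+k$, and hence $u$ and $v$. These determine $f$ and $c$, and then $k$ and $j$. The twelve sets are therefore disjoint.

Now let $x$ and $x'$ be distinct elements of $S(c,j)$, and use primes for the data attached to $x'$.

*Case 1: $k\not\equiv k' \pmod 3$.* The zero blocks are in different positions, so only one block contributes to $\langle x,x'\rangle$. The two roots in that block have $f\ne f'$, so their inner product is $0$ or $\pm1$.

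In the other two cases the zero blocks coincide, and $\langle x,x'\rangle=\langle u,u'\rangle+\langle v,v'\rangle$.

*Case 2: $k\equiv k'\pmod 3$ and $f\ne f'$.* Both terms are $0$ or $\pm1$. The ratio $\zeta=f/f'$ is a primitive fifth root of unity, so $\eta=\zeta+\zeta^{-1}$ satisfies $\eta^2+\eta+1=0$. When we apply (2.1) to the two terms, $w$ and $w'$ cancel, leaving
$$
\langle x,x'\rangle\equiv\operatorname{Tr}(cf/f'+cf'/f)=\operatorname{Tr}(c\eta)=1\pmod2
$$
by (2.2). Hence $\langle x,x'\rangle=\pm1$.

*Case 3: $f=f'$.* If $w=w'$, then $u'=\pm u$ and $v'=\pm v$, so $\langle x,x'\rangle$ is $0$ or $-4$. Otherwise both terms are $0$ or $\pm1$. By (2.1), $\langle u,u'\rangle\equiv q(\bar u)+q(\bar u')\equiv0\pmod 2$, and likewise for $\langle v,v'\rangle$. Thus both terms vanish. $\square$

## 3 Lifting to higher dimensions

We first state the lifting theorem of [CJKT] in its general form.

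**Theorem 3.1** (Cohn, Jiao, Kumar and Torquato). *Let $S_1,\dots,S_m$ be disjoint separated subsets of $\mathcal C$. Suppose a kissing configuration of unit vectors in $\mathbb R^d$ is partitioned into sets $T_1,\dots,T_m$, within each of which distinct vectors have inner product at most $-1/2$. Then*
$$
\tau_{24+d}\ge196560+\sum_{i=1}^m(|T_i|-1)\,|S_i|.
$$

*Proof.* Embed $\mathcal C$ in $\mathbb R^{24}\times\mathbb R^d$, and replace each $x\in S_i$ by the $|T_i|$ vectors $(\sqrt{2/3}\,x,\sqrt{4/3}\,y)$ with $y\in T_i$. All the vectors have norm $4$, so we must show that their inner products are at most $2$.

A new vector and an unreplaced one have inner product at most $2\sqrt{2/3}<2$. Two new vectors have inner product $\frac23\langle x,x'\rangle+\frac43\langle y,y'\rangle$. If $x=x'$ or $y=y'$, then they come from the same index $i$, and this is at most $\frac83-\frac23$ or $\frac23+\frac43$, respectively. Otherwise it is at most $\frac43+\frac23$. $\square$

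Twelve separated sets suffice through dimension $28$. To obtain more, we use Conway's theorem that the automorphism group of $\Lambda$ is transitive on $\mathcal C$ (see Conway and Sloane [CS, Chapter 10]).

**Lemma 3.2.** *For any subsets $S$ and $U$ of $\mathcal C$, some automorphism $g$ of $\Lambda$ satisfies $|gS\cap U|\le|S||U|/196560$.*

*Proof.* By transitivity, the right side is the average of the left side over all $g$. $\square$

*Proof of Theorem 1.1.* Let $S_1,\dots,S_{12}$ be the sets from Proposition 2.1. For $i>12$, apply the lemma to $S_1$ and $U=S_1\cup\dots\cup S_{i-1}$, and put $S_i=gS_1\setminus U$. These sets are disjoint and separated. Since $|U|\le480(i-1)$ and $480^2/196560=320/273$,
$$
|S_i|\ge480-\tfrac{320}{273}(i-1)\qquad\text{for } i>12.
$$

We use the same sets $T_i$ as [CJKT]. Each of the root systems $A_2$, $D_4$ and $E_6$ has a symmetry $\omega$ with $1+\omega+\omega^2=0$. For $A_2$ it is a rotation by $2\pi/3$. For $D_4$, viewed as the Hurwitz units, it is multiplication by a unit of order three. For $E_6$ it rotates each summand of an $A_2^3$ subsystem by $2\pi/3$. The orbits of $\omega$ are equilateral triangles centered at the origin.

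In $A_3\supset A_2$, $D_5\supset D_4$ and $E_7\supset E_6$, we keep these triangles and divide the remaining roots into antipodal pairs. Normalize to unit length and list the triangles first. Theorem 3.1 gives
$$
\tau_{24+d}\ge196560+480A-\tfrac{320}{273}B,
$$
where $A=\sum_i(|T_i|-1)$ and $B=\sum_{i>12}(|T_i|-1)(i-1)$ are as follows.

| $d$ | Root system | Triangles | Pairs | $A$ | $B$ |
|---|---|---|---|---|---|
| 1 | $A_1$ | 0 | 1 | 1 | 0 |
| 2 | $A_2$ | 2 | 0 | 4 | 0 |
| 3 | $A_3$ | 2 | 3 | 7 | 0 |
| 4 | $D_4$ | 8 | 0 | 16 | 0 |
| 5 | $D_5$ | 8 | 8 | 24 | 54 |
| 6 | $E_6$ | 24 | 0 | 48 | 420 |
| 7 | $E_7$ | 24 | 27 | 75 | 1419 |

Rounding up to integers yields Table 1. $\square$

## 4 Jamming in low dimensions

In this section the points of a kissing configuration have norm $2$, and a *contact* is a pair with inner product $1$. An *infinitesimal deformation* assigns velocities $\dot x\perp x$ such that
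$$
\delta(x,y):=\langle\dot x,y\rangle+\langle x,\dot y\rangle\le0
$$
at every contact. The configuration is *infinitesimally jammed* if every such assignment is a *rotation*, meaning that $\dot x=\Phi x$ for a skew-symmetric $\Phi$. This implies that it is jammed (see Roth and Whiteley [RW, Theorem 5.7]).

**Theorem 4.1.** *The root systems $D_n$ (for $n\ge4$) and $E_8$, the Barnes–Wall kissing configuration in $\mathbb R^{16}$, and the ten configurations in $\mathbb R^5$, $\mathbb R^6$ and $\mathbb R^7$ listed in [CJKT, Section 4] are infinitesimally jammed.*

The ten configurations, which include $E_6$ and $E_7$, were checked in [CJKT] by linear programming. The idea of using hexagons and copies of $D_4$ also comes from that paper.

We may always subtract a rotation, or restrict to a subset and project the velocities to its span. Neither operation changes $\delta$. We will also use two observations.

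**(a)** If $\delta$ vanishes on all pairs in a set, then its projected velocities form a rotation. To see why, choose a basis of the span from the set, and define $\Phi$ on the span by $\langle\Phi x,y\rangle=-\langle x,\dot y\rangle$ for $y$ in the basis. Then $\Phi x$ is the projection of $\dot x$ for each $x$ in the set, and $\Phi$ is skew-symmetric.

**(b)** Suppose $y$ lies an angle $\theta$ ahead of $x$ on a great circle, and let $\nu$ denote angular velocity along that circle. Then $\delta(x,y)=2(\nu(x)-\nu(y))\sin\theta$. Thus $\nu$ cannot decrease along a chain of contacts. In particular, it is constant on a regular hexagon centered at the origin, and $\delta$ vanishes on all pairs in the hexagon.

### 4.1 Root systems and the Barnes–Wall lattice

The $D_4$ root system is the union of three cross polytopes $X_1,X_2,X_3$. Roots from different ones lie in a hexagon, so $\delta$ vanishes on such pairs. Define $\Phi_i$ as in (a), using a basis from $X_i$. Then $\dot x=\Phi_ix$ for $x\notin X_i$. Any two of the $\Phi_i$ agree on the third cross polytope, so all three are equal. Hence $\delta$ extends to a bilinear form, which vanishes on $X_1\times X_2$ and is therefore zero.

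It follows that $\delta(x,y)=0$ whenever $x$ and $y$ lie in a copy of $D_4$ within a configuration. Any two roots of $D_n$ do, so (a) settles $D_n$.

The $E_8$ and Barnes–Wall configurations consist of the roots of $D_n$, together with the vectors that have entries $\pm\frac12$ on certain eight-element supports and an even number of minus signs. For $E_8$ there is one support. For the Barnes–Wall lattice, the supports are the affine hyperplanes in $\mathbb F_2^4$ (see [CS, Chapter 4, Section 10]).

Subtract a rotation so that $D_n$ is stationary, and let $x$ have one of these supports $I$. For distinct $i,j\in I$, the root $2x_ie_i+2x_je_j$ lies in a hexagon with $x$, so $x_i\dot x_i+x_j\dot x_j=0$. Comparing three indices shows that $\dot x$ vanishes on $I$, which settles $E_8$.

In the Barnes–Wall case, let $i,j\notin I$ be distinct. Extend them to an affine plane $\{i,j,k,l\}$ disjoint from $I$. Its union with a parallel plane inside $I$ is a support $J$. Given $z=e_i\pm e_j$, choose a point $y$ with support $J$ that agrees with $x$ on $I\cap J$ and with $z/2$ on $\{i,j\}$. This is possible because $y_k$ can correct the parity.

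Now $y$ is in contact with the three mutually orthogonal points $x$, $z$ and $2y_ke_k+2y_le_l$. These four lattice vectors generate a copy of $D_4$, so $\langle\dot x,z\rangle=\delta(x,z)=0$. Using both signs in $z$ gives $\dot x_i=0$, and hence $\dot x=0$.

### 4.2 Dimensions five, six and seven

Consider the following three cross polytopes of unit vectors in $\mathbb R^4$: the vectors $\pm e_i$, and the vectors $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$ of each sign parity. For any one of them, the roots of $D_4$ are the differences of its orthogonal pairs. Between any two of them, the pairs with inner product $\frac12$ form a connected $4$-regular bipartite graph.

Let $T\subset\mathbb R^d$ consist of unit vectors forming an antipodal pair ($d=1$), a regular hexagon ($d=2$), or the kissing configuration of the face-centered cubic or hexagonal close-packing ($d=3$). Assign one of the three cross polytopes $Q_t$ to each $t\in T$, using different ones for *neighbors* (points at angle $\pi/3$). When $d=3$, let $\Sigma$ consist of the six vectors of norm $2$ through the centers of the square faces of $T$. Otherwise let $\Sigma$ be empty.

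Each of the ten configurations has the form
$$
\{(r,0):r\in D_4\}\ \cup\ \{(p,t):t\in T,\ p\in Q_t\}\ \cup\ \{(0,s):s\in\Sigma\}.
$$
Our argument applies to every such assignment, and it has three steps.

*Step 1: the central layer.* After subtracting a rotation of $\mathbb R^4$, we may assume that $(r,0)$ has velocity $(0,h(r))$. Given $t\in T$, write $r=p-q$ with $p,q\in Q_t$. Then
$$
(r,0),\quad(p,t),\quad(q,t),\quad(-r,0)
$$
is a chain of contacts along a semicircle whose midpoint has direction $(p+q,2t)$. By (b), $\langle h(r)+h(-r),t\rangle\le0$. The vectors of $T$ span $\mathbb R^d$ and sum to zero, so $h(-r)=-h(r)$.

For fixed $t$, the points $(r,0)$ and $\pm(p,t)$ form a copy of $D_5$, with no contacts between its upper and lower layers. In this copy, give $-(p,t)$ the negative of the velocity of $(p,t)$. Since $h$ is odd, the result is an infinitesimal deformation of $D_5$. Its projection to $\mathbb R^4\oplus\mathbb Rt$ is therefore a rotation $\Phi_t$.

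Thus $\langle h(r),t\rangle$ is linear in $r$ for every $t$. Hence $h$ is linear, and we can subtract a rotation to make it zero. Each $\Phi_t$ then vanishes on a hyperplane, and so it is zero. Consequently $(p,t)$ has velocity $(0,\beta(p,t))$ with $\beta(p,t)\perp t$. This settles $d=1$.

*Step 2: averaging the other layers.* Let $\dot t$ be the mean of $\beta(p,t)$ over $p\in Q_t$, and write the velocity of $(0,s)$ as $(\alpha(s),\dot s)$. Join neighbors in $T$ by edges, and join each $s\in\Sigma$ to the four vertices of its square. Averaging the contact inequalities over the cross polytopes shows that $\delta\le0$ on every edge. We claim that these velocities on $T\cup\Sigma$ form a rotation of $\mathbb R^d$.

For $d=2$ this follows from (a) and (b). For $d=3$ we compare areas, a classical device of Fejes Tóth. After radial projection, the edges divide the unit sphere into triangles with sides $(\frac\pi3,\frac\pi3,\frac\pi3)$ or $(\frac\pi3,\frac\pi4,\frac\pi4)$. The area $\Delta$ of a spherical triangle with sides $a,b,c$ satisfies Euler's formula
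$$
\cos\frac\Delta2=\frac{1+\cos a+\cos b+\cos c}{4\cos\frac a2\cos\frac b2\cos\frac c2}.
$$
Hence $\partial\Delta/\partial a$ has the sign of $1+\cos a-\cos b-\cos c$, which is at least $\frac32-\sqrt2>0$ for our triangles. No edge shrinks to first order, and the total area remains $4\pi$. Therefore $\delta=0$ on every edge.

By (a), each triangle moves by a rotation. Two rotations of $\mathbb R^3$ that agree on two independent vectors are equal, so adjacent triangles move by the same one. This proves the claim, and we subtract that rotation.

*Step 3: the individual velocities.* For neighbors $t$ and $t'$, the contact inequalities now have average zero, so they are all equalities. That is,
$$
\langle\beta(p,t),t'\rangle=-\langle\beta(p',t'),t\rangle\qquad\text{whenever }\langle p,p'\rangle=\tfrac12.
$$
By connectedness the left side does not depend on $p$, so it equals its mean $\langle\dot t,t'\rangle=0$. The vector $t$ and its neighbors span $\mathbb R^d$, and hence $\beta=0$.

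Finally, if $t$ is joined to $s$, then $\langle\alpha(s),p\rangle\le0$ for all $p\in Q_t$, which forces $\alpha(s)=0$. This completes the proof of Theorem 4.1. $\square$

## 5 Open problems

We do not know whether the sets $S(c,j)$ are isometric to the $480$-point set in [CJKT], or whether an equally short formula gives $496$ points or more. It would also be pleasant to write down all $51$ disjoint sets explicitly, which would make Lemma 3.2 unnecessary.

Another problem is to extend Section 4 to the configurations built from constant weight codes in nine through twelve dimensions. These are not lattice configurations, so some care is needed. For example, the copy of $D_4$ used at the end of the proof of [CJKT, Proposition 5.2] lies in the configuration only when the sum of the two codewords involved is again a codeword.

## References

[ABS] K. Abdukhalikov, E. Bannai, S. Suda, *Association schemes related to universally optimal configurations, Kerdock codes and extremal Euclidean line-sets*, arXiv:0802.1425.

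[CJKT] H. Cohn, Y. Jiao, A. Kumar, S. Torquato, *Rigidity of spherical codes*, Geom. Topol. 15 (2011), 2235–2273.

[CS] J. H. Conway, N. J. A. Sloane, *Sphere packings, lattices and groups*, third edition, Springer, 1999.

[K] A. Kravatskiy, *KissingNumbers*, repository at github.com/alexlegeartis/KissingNumbers, 2026.

[KKW] K. Kallal, T. Kan, E. Wang, *Improved lower bounds for kissing numbers in dimensions 25 through 31*, arXiv:1608.07270.

[LM] J. Lepowsky, A. Meurman, *An $E_8$-approach to the Leech lattice and the Conway group*, J. Algebra 77 (1982), 484–504.

[M] C. Ma et al., *Finding kissing numbers with game-theoretic reinforcement learning*, arXiv:2511.13391.

[N] G. Nebe, *An even unimodular 72-dimensional lattice of minimum 8*, arXiv:1008.2862.

[RW] B. Roth, W. Whiteley, *Tensegrity frameworks*, Trans. Amer. Math. Soc. 265 (1981), 419–446.

[TY] R. Takhanov, S. Yun, *New lower bounds for kissing numbers in dimensions 25–31*, arXiv:2609.21591.

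[Y] S. Yang et al., *Large-scale autonomous discovery of kissing number constructions*, arXiv:2609.35051.
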